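\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title{Smooth compactifications of $G^n/G$ over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every split adjoint group $G$, we construct a smooth projective equivariant compactification of $G^3/G$ over $\Z$, with simple normal crossing boundary, on which the group law extends to a morphism to the wonderful compactification. This carries a theorem of Lafforgue from $\PGL_r$ to all types, and it resolves the singularities of the compactified Lang covering in every characteristic. We also find the limits of the theory. The maps $g_ig_j^{-1}$ along the edges of a graph can be compactified in this way for all $G$ exactly when the graph has no $K_4$ minor, and for all graphs exactly when $G$ is a power of $\PGL_2$.
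\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The wonderful compactification $\overline G$ of a split adjoint semisimple group $G$ is smooth over $\Z$ (see \cite{DP,Fal1,Li}), but the group law does not extend to it. To repair this, one has to compactify the homogeneous spaces $G^n/G$, which are in general far from spherical. Lafforgue \cite{L1} met this problem for $\PGL_r$ while compactifying stacks of shtukas with level structure. Faltings \cite{Fal1,Fal2} connected it, for general $G$, with the bad reduction of Shimura varieties; see \cite{Lau} for an account. More recently, Fang and Zhang \cite{FZ} rebuilt the spaces for $\PGL_2$ from explicit blow-ups of $G(2,2n)$.

We first make the problem precise. Let $G^n/G$ be the quotient by diagonal right multiplication. It carries a left action of $G^n$ and the morphisms
\[
p_{ij}:G^n/G\longrightarrow G,\qquad (g_1,\dots,g_n)\mapsto g_ig_j^{-1}.
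\]
Since $p_{13}=p_{12}\,p_{23}$, these morphisms encode the group law.

\begin{definition}
Let $\Gamma$ be a graph on $\{1,\dots,n\}$. A \emph{$\Gamma$-compactification} for $G$ is a smooth projective $\Z$-scheme $Z$ with a $G^n$-action, containing $G^n/G$ as a dense invariant open subscheme, such that $p_{ij}$ extends to a morphism $Z\to\overline G$ for each edge $ij$ of $\Gamma$. We call it \emph{good} if the complement of $G^n/G$ is a simple normal crossing divisor relative to $\Z$.
\end{definition}

The complete graph $K_n$ gives the problem of Faltings and Lafforgue.

\begin{question}\label{quest}
For which $G$ and $\Gamma$ is there a good $\Gamma$-compactification?
\end{question}

Two families of examples are known.

\begin{theorem}[Faltings \cite{Fal2}, Lafforgue \cite{L1,L2}]\label{known}
A good $K_n$-compactification exists if $G=\PGL_2$ and $n$ is arbitrary, and if $G=\PGL_r$ and $n\leq3$.
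\end{theorem}

In the first case, the projections to $\overline{\PGL_2}=\mathbb P^3$ are visible in the construction of \cite{FZ}. In the second, one applies toroidal resolution to Lafforgue's space. Both constructions rest on Grassmannians and on pavings of a simplex, so they are special to type $A$. For general $(r,n)$, Lafforgue's spaces are not toroidal, as the erratum to \cite{L1} records, and \cite{L2} relates their strata to Mn\"ev's universality. This leaves open whether some other compactification could be smooth.

Our main result treats all types at once.

\begin{theorem}\label{main}
Let $G$ be any split adjoint semisimple group over $\Z$. If $\Gamma$ has no $K_4$ minor, then a good $\Gamma$-compactification exists, and its morphisms $p_{ij}$ to $\overline G$ are log smooth. In particular, $G^3/G$ has a good $K_3$-compactification.
\end{theorem}

No prime is inverted. Graphs without a $K_4$ minor include all triangulated polygons, so the theorem also compactifies a product $a_1\cdots a_m$ of any length together with all its partial products $a_1\cdots a_i$. As an application, we extend to all types the compactification of the Lang isogeny in \cite{L1}.

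\begin{theorem}\label{lang}
Let $k=\overline{\mathbb F}_p$, and let $F$ be the Frobenius endomorphism of $G_k$ attached to any $\mathbb F_q$-form. There is a smooth projective $G_k\times G^F$-equivariant compactification of $G_k$, with simple normal crossing boundary, on which both $g\mapsto g$ and $g\mapsto gF(g)^{-1}$ extend to morphisms to $\overline G_k$. It is an equivariant resolution of the normalization of $\overline G_k$ in the Lang covering.
\end{theorem}

In the other direction, we show that the failure for large $n$ is not a defect of one particular construction.

\begin{theorem}\label{no}
There is no $\Gamma$-compactification for $G$, good or not, in any of the following cases.
\begin{enumerate}[label={\rm(\Alph*)}]
\item $\Gamma$ has a $K_4$ minor, and $G$ has a factor of type $G_2$.
\item $\Gamma$ has a $K_5$ minor, and $G$ has a simple factor other than $\PGL_2$ and $\PGL_3$.
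\item $\Gamma$ has a $K_8$ minor, and $G$ has a simple factor other than $\PGL_2$.
\end{enumerate}
\end{theorem}

Theorems \ref{known}, \ref{main} and \ref{no} together answer Question \ref{quest} in each variable separately.

\begin{corollary}
\begin{enumerate}[label={\rm(\Alph*)}]
\item A graph $\Gamma$ admits a good $\Gamma$-compactification for every $G$ if and only if it has no $K_4$ minor.
\item A group $G$ admits a good $\Gamma$-compactification for every $\Gamma$ if and only if it is a power of $\PGL_2$.
\end{enumerate}
\end{corollary}

For complete graphs and simple groups, the cases we do not decide are $n=4$ with $G\neq\PGL_2,G_2$, and $5\leq n\leq7$ with $G=\PGL_3$. The obstruction in Theorem \ref{no} is arithmetic, and it says nothing about compactifications over a fixed field.

\medskip

Here is the idea of the construction. Near the boundary of $\overline G$, an element $a$ is a product of fundamental coweights $\omega_1(t_1)\cdots\omega_\ell(t_\ell)$, up to bounded factors. To define $ab$, we apply these coweights to $b$ one after another, and we interrupt each flow whenever it passes a fixed point. Every interruption is a weighted blow-up. Its center is transverse to the boundary because the negative root groups move $b$ in all the expanding directions. This transversality survives the blow-up, and it is the same condition for every dominant coweight, so the process can be repeated.

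The use of broken $\Gm$-orbits goes back to Thaddeus \cite{Th} for complete collineations, and Knutson \cite{Kn} used them to resolve Richardson varieties. Following a path of fundamental coweights in a building is modelled on Kapovich--Millson \cite{KM}. We present weighted blow-ups as torus quotients, as in W\l odarczyk \cite{Wl}, and we remove the resulting stack structure by a theorem of Bergh \cite{Be}. The passage from $G^3/G$ to the Lang map is Lafforgue's argument.

The paper is organized as follows. \S\ref{pre} collects facts on $\overline G$, toroidal schemes and weighted blow-ups. \S\ref{one} carries out a single step of the flow, and \S\ref{three} assembles the steps into a compactification of $G^3/G$. We prove Theorems \ref{main} and \ref{lang} in \S\ref{glue}, and Theorem \ref{no} in \S\ref{obs}.

\section{Preliminaries}\label{pre}

\subsection{Notations and basic properties}

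Fix a split maximal torus $T$, a Borel subgroup $B=TU$, and the opposite unipotent subgroup $U^-$. The fundamental coweights $\omega_1,\dots,\omega_\ell$ are cocharacters of $T$, because $G$ is adjoint. Put $\tau(t):=\prod_j\omega_j(t_j)$ for $t=(t_1,\dots,t_\ell)$. For a cocharacter $\lambda$, let $P(\lambda)$ be the parabolic subgroup of those $g$ for which $\lim_{s\to0}\lambda(s)g\lambda(s)^{-1}$ exists.

We write $X:=\overline G$. The following facts are standard; see \cite[Chapter 6]{BK} over fields and \cite{Li} over $\Z$.
\begin{enumerate}[label={\bf(W\arabic*)}]
\item $X$ is smooth and projective over $\Z$, and $G\times G$ acts on it. The boundary $X\setminus G$ is a relative simple normal crossing divisor with invariant components $D_1,\dots,D_\ell$.
\item The map $(u,t,u^-)\mapsto u\,\tau(t)\,u^-$ extends to an open immersion of $\Omega:=U\times\A^\ell\times U^-$ into $X$, and $t_j$ is an equation of $D_j$. The Weyl group translates $\dot w\Omega\dot w'$ cover $X$. We call them the \emph{charts}. The stabilizer under right multiplication of the origin $o\in\Omega$ is $B$.
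\item $X\setminus\Omega$ supports an ample divisor. So there is an equivariant embedding $X\subset\mathbb P(M)$, with $M$ a $G\times G$-module of finite rank over $\Z$, such that each chart is the nonvanishing locus of a linear form which is an eigenvector for $T\times T$.
\end{enumerate}
Two consequences can be read off from the charts. Inversion extends to $X$, so the orientation of an edge is irrelevant. Also, the vector fields coming from $\mathfrak g\oplus\mathfrak g$ generate the logarithmic tangent bundle $T^{\log}_X$.

\begin{lemma}\label{logsm}
If $Z$ is a good $\Gamma$-compactification, then $p_{ij}:Z\to X$ is log smooth for each edge $ij$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{logsm}]
The group $G^n$ preserves the boundary of $Z$, and $p_{ij}$ is equivariant. Hence $T_Z^{\log}\to p_{ij}^*T_X^{\log}$ is surjective. Both schemes are log smooth over $\Z$, so \cite[3.12]{K1} applies.
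\end{proof}

\subsection{Toroidal schemes}

For a fine saturated torsion-free monoid $Q$, put $\A_Q:=\Spec\Z[Q]$, and denote its monomials by $\chi^q$. A \emph{toroidal scheme} is an integral separated scheme $S$ of finite type over $\Z$, with an open subscheme $S^\circ$, satisfying the following condition. Zariski locally there is a smooth morphism $S\to\A_Q$ for which $S^\circ$ is the preimage of the torus.

Such a scheme is normal and log smooth over $\Z$. At a given point $y$, we may take $Q$ sharp, with all $\chi^q$, $q\neq0$, vanishing at $y$. A regular function which is invertible on $S^\circ$ is then, near $y$, a unit times a monomial \cite[11.6]{K2}. A \emph{log vector field} is a derivation $\xi$ of $\cO_S$ such that all $\xi(\chi^q)/\chi^q$ are regular.

We use toroidal resolution in the following form; see \cite[\S10]{K2}, \cite[\S5]{Ni} and, for functoriality, \cite[\S3.4]{IT}.

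\begin{lemma}\label{res}
Let $\Lambda$ be $\Z$ or a field. Let $S$ be a fine saturated Zariski log scheme of finite type, log smooth over $\Lambda$, and let $S^\circ$ be the locus where the log structure is trivial. Then $S$ is normal and $S^\circ$ is dense. There is a sequence of normalized blow-ups $\widetilde S\to S$, trivial over $S^\circ$, such that $\widetilde S$ is smooth over $\Lambda$ and $\widetilde S\setminus S^\circ$ is a relative simple normal crossing divisor. The centers are invariant under every action of a smooth group scheme on the log scheme $S$.
\end{lemma}

\subsection{Weighted blow-ups}

Let $(K,v)$ denote an algebraically closed valued field with value group $\Q$, and let $\cO$ be its valuation ring. We write $\varpi^r$ for any element of valuation $r$. For $x\in X(K)=X(\cO)$, we write $\spe(x)$ for its specialization.

A \emph{test point} of a toroidal scheme $S$ is a morphism $\Spec\cO\to S$, for any such $K$, whose generic point lands in $S^\circ$. A function $\sigma$ from test points to $\Q_{\geq0}$ is \emph{admissible} if, Zariski locally on $S$,
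\begin{equation}\label{adm}
\sigma=\min_i\,v(f_i)/d_i .
\end{equation}
Here the $d_i$ are positive integers, and the $f_i$ are finitely many regular functions with no common zero on $S^\circ$.

For $d\in\Z$, let $I_d\subset\cO_S$ be the ideal of functions $f$ with $v(f)\geq d\sigma$ at all test points. Put
\[
\cR:=\bigoplus\nolimits_{d\in\Z}I_d\,s^{-d}\subset\cO_S[s^{\pm1}],\qquad
S_\sigma:=\Spec_S\cR\setminus V(I_ds^{-d}:d>0).
\]
The grading gives an action of $\Gm$ on $S_\sigma$. Where (\ref{adm}) holds, the valuative criterion for integral dependence shows that
\begin{equation}\label{norm}
\cR\ \text{is the normalization of}\ \cO_S[s,f_is^{-d_i}],
\end{equation}
and $S_\sigma$ is the open subset on which the $f_is^{-d_i}$ do not all vanish. The preimage of $S^\circ$ is $S_\sigma^\circ:=S^\circ\times\Gm$. The quotient $[S_\sigma/\Gm]$ is a weighted blow-up in the sense of \cite{ATW,Wl}.

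We call a tame stack \emph{projective} if it is proper over $\Z$, has finite inertia, and has a projective coarse space.

\begin{lemma}\label{wb}
Let $\sigma$ be admissible.
\begin{enumerate}[label={\rm(\arabic*)}]
\item We have $v(s)=\sigma$ at every test point of $S_\sigma$.
\item Suppose that a smooth connected group $H$ acts on $(S,S^\circ)$, and that $\sigma$ is invariant under $H(\cO)$. Then $H\times\Gm$ acts on $S_\sigma$.
\item If moreover $H$ is a split torus and $[S/H]$ is projective, then $[S_\sigma/(H\times\Gm)]$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{wb}]
The functions $f_is^{-d_i}$ are regular on $S_\sigma$ and have no common zero, which gives (1). By (\ref{norm}), the formation of $\cR$ commutes with smooth base change. The two pullbacks of $\sigma$ to $H\times S$ agree, which gives (2). In (3), the quotient is the stack-theoretic Proj over $[S/H]$ of the finitely generated algebra $\bigoplus_{d\geq0}I_d$. It is therefore proper with finite inertia. Its coarse space is the Proj of the algebra of $H$-invariants, which is projective over the coarse space of $[S/H]$.
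\end{proof}

The last argument also shows that blow-ups and normalizations of projective tame stacks are projective. So are root stacks, since they do not change the coarse space.

\section{The Case of One-parameter Subgroups}\label{one}

Throughout this section $\lambda$ is a dominant cocharacter of $T$, acting on $X$ by left multiplication. For a root $\alpha$, let $\xi_\alpha$ be the vector field on $X$ given by the left action of the root group $U_\alpha$. Then
\begin{equation}\label{scale}
\lambda(s)_*\xi_\alpha=s^{\langle\alpha,\lambda\rangle}\xi_\alpha .
\end{equation}

\subsection{Weights in the charts}

Decompose $M=\bigoplus_dM_d$, where $\lambda(s)$ acts on $M_d$ by $s^{-d}$. For a point $x$ of $X$, let $m(x)$ be the largest $d$ such that the component $x_d$ is nonzero. Thus $\lim_{s\to0}\lambda(s)x=[x_{m(x)}]$. It follows that $m$ is invariant under left multiplication by $P(\lambda)$ and right multiplication by $G$. The condition $m>c$ is open.

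A chart $\Omega'$ is an affine space, with coordinates $z_i$ given by the root coordinates and the $t_j$. They satisfy $z_i(\lambda(s)x)=s^{-d_i}z_i(x)$ for some integers $d_i$. Put
\[
I:=\{i\mid d_i>0\},\qquad J:=\{i\in I\mid z_i\ \text{is a root coordinate}\}.
\]
By (W3), $\Omega'$ is the nonvanishing locus of a linear form $f$ on some $M_c$. We call $c$ the \emph{level} of $\Omega'$.

\begin{lemma}\label{chart}
\begin{enumerate}[label={\rm(\arabic*)}]
\item Every point $x$ lies in a chart of level $m(x)$.
\item On a chart of level $c$ we have $m\geq c$, with equality exactly where all $z_i$, $i\in I$, vanish.
\item At a point where all $z_i$, $i\in I$, vanish, the matrix $(\xi_\alpha z_i)_{\alpha<0,\,i\in J}$ has rank $|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{chart}]
A chart containing $[x_{m(x)}]$ has level $m(x)$, and it contains $x$ because $f(x)=f(x_{m(x)})$. This proves (1).

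On a chart of level $c$ we have $x_c\neq0$, so $m(x)\geq c$. Equality holds if and only if $\lim_{s\to0}\lambda(s)x$ lies in the chart. In coordinates, this means $z_i(x)=0$ for all $i\in I$. This proves (2).

For (3), the $z_i$ with $i\in J$ are not boundary coordinates, and $\mathfrak g\oplus\mathfrak g$ generates $T_X^{\log}$. So $\xi\mapsto(\xi z_i(x))_{i\in J}$ is surjective on $\mathfrak g\oplus\mathfrak g$. Let $\xi\in\mathfrak g\oplus\mathfrak g$ satisfy $\lambda(s)_*\xi=s^e\xi$ with $e\geq0$. Then $\xi z_i$ is a polynomial of weight $d_i+e>0$. Each of its monomials involves a coordinate indexed by $I$, so it vanishes at $x$. This applies to the right-hand copy of $\mathfrak g$ and to the Borel subalgebra of the left-hand copy. Only the $\xi_\alpha$ with $\alpha<0$ remain.
\end{proof}

\subsection{Crossing one level}

\begin{definition}
Let $S$ be toroidal. A morphism $b:S\to X$ with $b(S^\circ)\subset G$ is \emph{transverse} if, for each negative root $\alpha$, there is locally on $S$ a log vector field $\widetilde\xi_\alpha$ with $db(\widetilde\xi_\alpha)=b^*\xi_\alpha$.
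\end{definition}

Note that this notion does not depend on $\lambda$.

For $x\in X(K)$, the condition $m(\spe(\lambda(\varpi^r)x))\geq c$ reads
\[
\min_{d\geq c}\,(v(x_d)-rd)\leq\min_{d<c}\,(v(x_d)-rd).
\]
The set of $r\in\Q$ satisfying it is empty, all of $\Q$, or of the form $\{r\geq r_0\}$ with $r_0\in\Q$. So the least elements used below exist.

\begin{proposition}\label{step}
Let $S$ be toroidal, let $b:S\to X$ be transverse, and let $t$ be a regular function on $S$ which is invertible on $S^\circ$. Let $c\in\Z$, and assume that $m(b(y))\geq c$ whenever $t(y)=0$. At a test point, let $\sigma$ be the least $r\in[0,v(t)]$ such that
\[
r=v(t)\qquad\text{or}\qquad m\big(\spe(\lambda(\varpi^r)b)\big)\geq c+1.
\]
Then the following holds.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\sigma$ is admissible, and $(S_\sigma,S_\sigma^\circ)$ is toroidal.
\item $t':=t/s$ is regular on $S_\sigma$, and $b':=\lambda(s)b$ extends to a transverse morphism $S_\sigma\to X$.
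\item $m(b'(y'))\geq c+1$ whenever $t'(y')=0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{step}]
We work near a point $y\in S$. Extend $\widetilde\xi_\alpha$ to $S^\circ\times\Gm$ so that it kills $s$, and put
\begin{equation}\label{lift}
\widetilde\xi'_\alpha:=s^{-\langle\alpha,\lambda\rangle}\,\widetilde\xi_\alpha .
\end{equation}
By (\ref{scale}), we have $db'(\widetilde\xi'_\alpha)=b'^*\xi_\alpha$ on $S^\circ\times\Gm$. The exponent in (\ref{lift}) is nonnegative, since $\alpha<0$ and $\lambda$ is dominant.

\smallskip
\noindent{\bf Case I ($t(y)\neq0$ or $m(b(y))>c$).} Both conditions are open. Near $y$ we have $\sigma=0$ and $S_\sigma=S\times\Gm$, and all the assertions are clear.

\smallskip
\noindent{\bf Case II ($t(y)=0$ and $m(b(y))=c$).} By Lemma \ref{chart}(1), we may shrink $S$ so that $b$ maps to a chart of level $c$. We write $z_i$ for $z_i\circ b$. We claim that
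\begin{equation}\label{sig}
\sigma=\min\big\{v(t),\ v(z_i)/d_i\ (i\in I)\big\}.
\end{equation}
Let $r_0$ be the right-hand side. For $0\leq r\leq r_0$, the point $\lambda(\varpi^r)b$ has integral coordinates $\varpi^{-rd_i}z_i$. If $r<r_0$, those indexed by $I$ lie in the maximal ideal, so the specialization has $m=c$ by Lemma \ref{chart}(2). If $r=r_0$, then either $r=v(t)$, or one of them is a unit and the specialization has $m>c$. This proves (\ref{sig}), so $\sigma$ is admissible.

Choose a smooth morphism $S\to\A_Q$ near $y$, with $Q$ sharp and all nonconstant monomials vanishing at $y$.

\begin{claim}\label{smooth}
The morphism $S\to\A_Q\times\A^J$ given by the $z_i$, $i\in J$, is smooth at $y$.
\end{claim}

To see this, let $S_0\subset S$ be the closed subscheme defined by the nonconstant monomials. It suffices to show that the $dz_i$, $i\in J$, are independent in $\Omega^1_{S_0/\Z}$ at $y$. A log vector field preserves the ideal of $S_0$, so each $\widetilde\xi_\alpha$ restricts to $S_0$. We have $\widetilde\xi_\alpha(z_i)(y)=(\xi_\alpha z_i)(b(y))$, and this matrix has rank $|J|$ by Lemma \ref{chart}(2),(3). The claim follows.

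\smallskip
Shrink $S$ so that the morphism in Claim \ref{smooth} is smooth everywhere. The functions $t$ and $z_i$, $i\in I\setminus J$, are invertible on $S^\circ$. After shrinking again, they are units times monomials $\chi^{q_0}$ and $\chi^{q_i}$. Let $Q'\subset Q^{\rm gp}\oplus\Z$ be the saturation of the monoid generated by
\[
Q,\qquad(0,1),\qquad(q_0,-1),\qquad(q_i,-d_i)\quad(i\in I\setminus J),
\]
and put $s:=\chi^{(0,1)}$. Let $z_i'$ be the coordinates on a second copy of $\A^J$, and map $\A_{Q'}\times\A^J$ to $\A_Q\times\A^J$ by $Q\subset Q'$ and $z_i=s^{d_i}z_i'$. Form
\[
R:=S\times_{\A_Q\times\A^J}\big(\A_{Q'}\times\A^J\big).
\]
By Claim \ref{smooth}, $R$ is smooth over $\A_{Q'}$. So $R$ is normal, and the preimage of the torus, which is $S^\circ\times\Gm$, is dense in it. The algebra $\cO_R$ contains $\cO_S[s,t/s,z_is^{-d_i}\ (i\in I)]$, has the same fraction field, and is integral over it. By (\ref{norm}) and (\ref{sig}), $R=\Spec_S\cR$. Thus $S_\sigma$ is open in $R$, and (1) follows.

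The coordinates of $b'$ are the functions $z_is^{-d_i}$. They are regular on $R$, also when $d_i\leq0$. So $b'$ is a morphism to the chart. On $S_\sigma$, the function $t'$ and the coordinates of $b'$ indexed by $I$ have no common zero. Hence Lemma \ref{chart}(2) gives (3).

It remains to show that $\widetilde\xi'_\alpha$ is a log vector field on $R$. The algebra $\cO_R$ is generated by $\cO_S$, the monomials of $Q'$, and the $z_i'$, $i\in J$. By (\ref{lift}), $\widetilde\xi'_\alpha$ maps $\cO_S$ into $\cO_R$, and it has a regular logarithmic derivative on every monomial of $Q^{\rm gp}\oplus\Z$. Finally,
\[
\widetilde\xi'_\alpha(z_i')=(\xi_\alpha z_i)\circ b'
\]
is regular, because $b'$ is a morphism. This proves (2).
\end{proof}

\section{The Case of Three Factors}\label{three}

In this section we prove

\begin{proposition}\label{tri}
$G^3/G$ has a good $K_3$-compactification.
\end{proposition}

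Identify $G^3/G$ with $G\times G$ by $(a,b):=(p_{12},p_{23})$. Then $p_{13}=ab$, and $G^3$ acts on $Y:=X\times X$ by $(a,b)\mapsto(h_1ah_2^{-1},h_2bh_3^{-1})$. We must resolve the rational map $ab:Y\dashrightarrow X$.

\subsection{Stopping times}

Let $m_j$ be the function $m$ of \S\ref{one} for $\lambda=\omega_j$. Fix $C$ such that $-C\leq m_j\leq C$ for all $j$.

Let $(a,b)\in G(K)^2$ be a test point of $Y$. By (W2), there is a Cartan decomposition
\begin{equation}\label{cartan}
a=g\,\tau(t)\,g',\qquad g,g'\in G(\cO),\quad t_j\in\cO\setminus\{0\}.
\end{equation}
The number $v(t_j)$ is the order of contact of $a$ with $D_j$, so it depends only on $a$. For $0\leq r\leq v(t_j)$, put
\[
\theta_j(r):=\omega_j(\varpi^r)\prod\nolimits_{i<j}\omega_i(t_i).
\]

\begin{definition}\label{stop}
For $c\in\Z$, let $\rho_{j,c}$ be the least $r\in[0,v(t_j)]$ such that $r=v(t_j)$ or $m_j\big(\spe(\theta_j(r)g'b)\big)\geq c$.
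\end{definition}

We have $0=\rho_{j,-C}\leq\rho_{j,-C+1}\leq\dots\leq\rho_{j,C+1}=v(t_j)$. The next lemma is what makes the local blow-ups glue.

\begin{lemma}\label{inv}
$\rho_{j,c}$ does not depend on the decomposition {\rm(\ref{cartan})}, and it is invariant under $G^3(\cO)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{inv}]
Multiplying the $t_i$ or $\varpi^r$ by units changes $\theta_j(r)$ by an element of $T(\cO)$, which preserves $m_j\circ\spe$. So we may compare two decompositions with the same $\tau:=\tau(t)$. Their right-hand factors are $g'$ and $hg'$, where
\[
h\in G(\cO),\qquad \tau h\tau^{-1}\in G(\cO).
\]
Let $r<v(t_j)$ and $\theta:=\theta_j(r)$. Since $m_j$ is invariant under $P(\omega_j)$, it suffices to show that
\begin{equation}\label{conj}
\theta h\theta^{-1}\in G(\cO),\ \text{and its reduction lies in}\ P(\omega_j).
\end{equation}

Let $\nu$ be a cocharacter which is a positive multiple of $\sum_iv(t_i)\,\omega_i$. Put $P:=P(\nu)$, with Levi decomposition $LU_P$ and opposite unipotent subgroup $U_P^-$. Since $v(t_j)>0$, we have $P\subset P(\omega_j)$.

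Embed $G$ in a general linear group over $\Z$, with $T$ diagonal. Conjugation by $\tau$ multiplies a matrix entry of $T$-weight $\mu$ by $\mu(\tau)$. Both $h$ and $\tau h\tau^{-1}$ are integral, so the entries of $h$ with $\langle\mu,\nu\rangle<0$ lie in the maximal ideal. Hence the reduction of $h$ lies in $P$, and
\[
h=u^-p,\qquad u^-\in U_P^-(\cO),\quad p\in P(\cO).
\]
The roots of $L$ take unit values on $\tau$ and $\theta$, and the roots of $U_P$ take integral values. So conjugation by $\tau$ or by $\theta$ maps $P(\cO)$ into itself. In particular $p$ satisfies (\ref{conj}), and $\tau u^-\tau^{-1}$ is integral.

The latter says that the coordinate of $u^-$ along a negative root $-\beta$ has valuation at least $v(\beta(\tau))$. The corresponding coordinate of $\theta u^-\theta^{-1}$ then has valuation at least
\[
v\big(\beta(\tau\theta^{-1})\big)\geq\langle\beta,\omega_j\rangle\,(v(t_j)-r).
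\]
This is nonnegative, and it is positive unless $\langle\beta,\omega_j\rangle=0$. So $u^-$ satisfies (\ref{conj}) as well, and the first assertion follows.

After acting by $(h_1,h_2,h_3)\in G^3(\cO)$, we may use the decomposition $(h_1g)\,\tau\,(g'h_2^{-1})$. This replaces $g'b$ by $g'bh_3^{-1}$, and $m_j$ is invariant under right multiplication.
\end{proof}

\subsection{Iterated blow-ups}

List the functions
\[
\rho_{j,c+1}-\rho_{j,c},\qquad1\leq j\leq\ell,\quad-C\leq c\leq C,
\]
in the lexicographic order of $(j,c)$, and call them $\sigma_1,\dots,\sigma_N$. We also regard them as functions on the test points of any toroidal scheme whose interior maps to $Y^\circ=G\times G$.

\begin{lemma}\label{tower}
Put $S_0:=Y$. For $k=1,\dots,N$, the function $\sigma_k$ is admissible on $S_{k-1}$, and $S_k:=(S_{k-1})_{\sigma_k}$ is toroidal. The map $ab$ extends to a morphism $S_N\to X$.
\end{lemma}

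\begin{proof}[Proof of Lemma \ref{tower}]
Each $S_k$ is defined globally once $\sigma_k$ is known to be admissible, and all the assertions are local on $Y$. So we work over $Y':=\dot w\Omega\dot w'\times X$. There $a=g\,\tau(t)\,g'$, where $g=\dot wu$ and $g'=u^-\dot w'$ are morphisms $Y'\to G$, and the $t_j$ are regular functions.

Let $s_{j,c}$ be the variable introduced at the step $(j,c)$. At any stage, let $e_i$ be the product of the variables $s_{i,c}$ introduced so far, and put
\[
\beta:=\omega_1(e_1)\cdots\omega_\ell(e_\ell)\,g'b .
\]
We show by induction that the following holds just before the step $(j,c)$.
\begin{enumerate}[label={\bf(P\arabic*)}]
\item The current scheme is toroidal, and $\beta$ is a transverse morphism.
\item $t_i/e_i$ is a unit for $i<j$, and $t_j/e_j$ is regular.
\item $m_j(\beta)\geq c$ wherever $t_j/e_j$ vanishes.
\end{enumerate}
At the start, $\beta=g'b$ is an automorphism of the pair $(Y',Y'^\circ)$ followed by the second projection. So it is transverse, and (P1)--(P3) hold.

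Assume (P1)--(P3) before the step $(j,c)$. By Lemma \ref{wb}(1), we have $v(e_j)=\rho_{j,c}$ at every test point. By (P2), the points $\omega_j(\varpi^r)\beta$ and $\theta_j(\rho_{j,c}+r)g'b$ differ by an element of $T(\cO)$. So the function $\sigma$ of Proposition \ref{step}, for the data $(\omega_j,\beta,t_j/e_j,c)$, equals $\rho_{j,c+1}-\rho_{j,c}$. That proposition shows that this function is admissible, and it gives (P1)--(P3) with $c+1$ in place of $c$.

After the step $(j,C)$, the inequality $m_j\geq C+1$ is impossible, so $t_j/e_j$ is a unit. Condition (P3) is vacuous for $(j+1,-C)$. As transversality does not refer to a particular coweight, the induction continues.

At the end, all $t_i/e_i$ are units. Therefore
\[
ab=g\cdot\tau(t_1/e_1,\dots,t_\ell/e_\ell)\cdot\beta
\]
is a morphism to $X$.
\end{proof}

\subsection{Removing the stack structure}

We quote Bergh's theorem in the case we need.

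\begin{theorem}[Theorem 1.2 of \cite{Be}]\label{bergh}
Let $\mathcal Z$ be an algebraic stack, smooth and of finite presentation over a quasi-compact scheme, with finite inertia and diagonalizable stabilizers. Let $E$ be a relative simple normal crossing divisor on $\mathcal Z$ with ordered components. There is a sequence $\mathcal Z'\to\mathcal Z$ of blow-ups in smooth centers and root constructions along boundary components with the following properties. The coarse space of $\mathcal Z'$ is smooth over the base. The transform of $E$, together with the exceptional divisors, maps to a relative simple normal crossing divisor on it. The sequence is functorial for base change and for smooth stabilizer preserving morphisms.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{tri}]
Put $\mathbb T:=\Gm^N$. By Lemmas \ref{wb}, \ref{inv} and \ref{tower}, the group $G^3\times\mathbb T$ acts on the toroidal scheme $S_N$, whose interior is $(G^3/G)\times\mathbb T$. The stack $[S_N/\mathbb T]$ is projective. The maps $a$, $b$ and $ab$ extend to $\mathbb T$-invariant morphisms $S_N\to X$.

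Let $\widetilde S\to S_N$ be the resolution of Lemma \ref{res}, and put $\mathcal Z:=[\widetilde S/\mathbb T]$. This is a smooth projective stack over $\Z$ with a $G^3$-action. Its stabilizers are finite subgroup schemes of $\mathbb T$. It contains $G^3/G$ as the complement of a relative simple normal crossing divisor $E$, whose components are $G^3$-invariant because $G^3$ is smooth and connected.

Apply Theorem \ref{bergh}, and let $Z$ be the coarse space of $\mathcal Z'$. It is smooth and projective over $\Z$. The morphisms $G^3/G\to\mathcal Z$ and $G^3/G\to\Spec\Z$ are smooth and stabilizer preserving. By functoriality, the sequence is therefore trivial over $G^3/G$. So $Z$ contains $G^3/G$ as the complement of a relative simple normal crossing divisor.

Functoriality for the base change to $G^3$, and for the tautological automorphism of $G^3\times\mathcal Z$, lifts the action to $\mathcal Z'$. It descends to $Z$, since coarse spaces commute with flat base change. The three morphisms $\mathcal Z'\to X$ factor through $Z$ by its universal property.
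\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{lang}}\label{glue}

\subsection{Graphs without a $K_4$ minor}

\begin{proof}[Proof of Theorem \ref{main}]
The case $n\leq2$ is trivial, and we may add edges to $\Gamma$. An edge-maximal graph on at least three vertices without a $K_4$ minor is built from triangles by repeatedly pasting along edges \cite[Proposition 7.3.1]{Di}. By Proposition \ref{tri}, it suffices to treat the pasting of two graphs $\Gamma_1,\Gamma_2$ along an edge $ij$, given good compactifications $Z_1,Z_2$ for them.

Let $S$ be the fiber product of $p_{ij}:Z_1\to X$ and $p_{ij}:Z_2\to X$ in the category of fine saturated log schemes. It is finite over the ordinary fiber product, hence projective. By Lemma \ref{logsm}, it is log smooth over $Z_1$, hence over $\Z$. Its interior is the fiber product of the two interiors over $G$, which is $G^n/G$. The group $G^n$ acts on $S$, and the morphisms attached to all edges of $\Gamma_1$ and $\Gamma_2$ are defined on $S$. Lemma \ref{res} now gives a good compactification. The last assertion of the theorem on log smoothness is Lemma \ref{logsm}.
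\end{proof}

\subsection{The Lang map}

\begin{proof}[Proof of Theorem \ref{lang}]
We work over $k$. The endomorphism $F$ is the standard $q$-Frobenius composed with an automorphism of $G$. So it extends to an endomorphism of the log scheme $X$ which kills all logarithmic differentials.

Let $Z$ be a good $K_3$-compactification. Let $S$ be the equalizer of $p_{23}$ and $F\circ p_{13}$ in the category of fine saturated log schemes. It is finite over $Z$. Its interior is identified with $G$ by $g:=p_{13}$, and there $p_{12}=gF(g)^{-1}$. The group $G\times G^F$ acts on $S$ through $(h,\gamma)\mapsto(h,F(h),\gamma)\in G^3$.

We check that $S$ is log smooth over $k$. Let $W_0\subset W$ be a strict square-zero thickening of affine log schemes, and let $z_0:W_0\to S$ be a morphism. Since $Z$ is log smooth, $z_0$ lifts to some $z:W\to Z$. Two lifts differ by a logarithmic derivation, so $f:=F\circ p_{13}\circ z$ is independent of the lift. Its restriction to $W_0$ is $p_{23}\circ z_0$. By Lemma \ref{logsm}, we can choose the lift so that $p_{23}\circ z=f$. This lift factors through $S$.

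Now apply Lemma \ref{res}. The resulting variety is smooth and maps to $X$ by the extension of the Lang map. So it maps birationally onto the normalization of $X$ in the Lang covering.
\end{proof}

\section{Proof of Theorem \ref{no}}\label{obs}

\subsection{An arithmetic obstruction}

Let $\cB$ be the flag variety of $G_\Q$. A \emph{$\Gamma$-locus} is a closed subset of $\cB^n$ of the form
\[
\mathcal C=\{(x_1,\dots,x_n)\mid(x_i,x_j)\in\mathcal C_{ij}\ \text{for each edge}\ ij\},
\]
where the $\mathcal C_{ij}\subset\cB^2$ are closed and $G$-invariant. Membership in $\mathcal C$ depends only on the relative positions along the edges.

\begin{definition}
The pair $(G,\Gamma)$ is \emph{obstructed} if some $\Gamma$-locus has a nonempty $G$-invariant open subset $\mathcal C'$ with the following property: every field over which $\mathcal C'$ has a point contains $\sqrt{-3}$.
\end{definition}

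\begin{proposition}\label{crit}
If $(G,\Gamma)$ is obstructed, then there is no $\Gamma$-compactification.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{crit}]
Suppose that $Z$ is one. Fix a regular dominant cocharacter $\eta$, and put $\nu_i:=e^i\eta$ for $1\leq i\leq n$. Take the integer $e$ so large that $\nu_i-w\nu_j$ is regular dominant for all $i>j$ and all $w$ in the Weyl group. Let $\Gm$ act on $Z$ through $\nu=(\nu_1,\dots,\nu_n)$.

The fixed point scheme is smooth and projective over $\Z$ \cite[Proposition A.8.10]{CGP}. The Stein factorization of each connected component $\Phi$ is finite \'etale over $\Z$, hence trivial by Minkowski's theorem. So $\Phi_\Q$ is geometrically irreducible. By \cite{BB}, $Z_\Q$ is the disjoint union of the attracting sets $Z_\Phi^+$, and each of them is an affine space bundle over $\Phi_\Q$. Thus every nonempty $Z_\Phi^+\cap(G^n/G)$ is smooth and geometrically irreducible.

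Let $ij$ be an edge with $i>j$. For a geometric point $x$ of $G^n/G$, write $p_{ij}(x)=u\dot wu'$ with $u,u'\in U$. Both $\nu_i(s)u\nu_i(s)^{-1}$ and $\nu_j(s)u'\nu_j(s)^{-1}$ tend to $1$, so
\[
p_{ij}\Big(\lim_{s\to0}\nu(s)x\Big)=\lim_{s\to0}\,(\nu_i-w\nu_j)(s)\,\dot w=o\dot w .
\]
By (W2), the points $o\dot w$ are distinct for distinct $w$. The limit map is a morphism on $Z_\Phi^+$, so $w$ is constant on the irreducible variety $Z_\Phi^+\cap(G^n/G)$.

Now consider $G^n\to\cB^n$, $(g_i)\mapsto(g_i^{-1}B)$. The relative position of $g_i^{-1}B$ and $g_j^{-1}B$ is the double coset of $p_{ij}$. Since $G^n\cong(G^n/G)\times G$, the preimage of any $\Gamma$-locus $\mathcal C$ is a finite union of smooth geometrically irreducible subvarieties. One of them meets the preimage of $\mathcal C'$. Its generic point is a point of $\mathcal C'$ over a field in which $\Q$ is algebraically closed. This is a contradiction.
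\end{proof}

\begin{lemma}\label{minor}
Suppose that $(G_0,\Gamma_0)$ is obstructed, with $\Gamma_0$ connected. If $\Gamma_0$ is a minor of $\Gamma$, and the Dynkin diagram of $G_0$ is an induced subdiagram of that of $G$, then $(G,\Gamma)$ is obstructed.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{minor}]
To pass from $\Gamma_0$ to $\Gamma$, require the two flags to be equal along each contracted edge, and impose nothing along deleted edges. The new locus is the product of the old one with a power of the flag variety.

To pass from $G_0$ to $G$, identify the flag variety of $G_0$ with $P/B$ for a standard parabolic subgroup $P$ of $G$. Replace each $\mathcal C_{ij}$ by its $G$-saturation. As the graph is connected, the new locus is $G\times^P\mathcal C$, and it contains the open subset $G\times^P\mathcal C'$. For every field $E$, the map $G(E)\to(G/P)(E)$ is surjective. So an $E$-point of $G\times^P\mathcal C'$ yields an $E$-point of $\mathcal C'$.
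\end{proof}

\subsection{Types $A_2$, $A_3$ and $B_2$}

The example in type $A_2$ is the configuration of MacLane \cite{Mac}. One computation covers it and the two other types.

Let $E$ be a field of characteristic zero and let $\mu\in\{4,5\}$. Let $\epsilon_i$, $i\in\Z/\mu$, be the images of the standard basis in $E^\mu/(1,\dots,1)$. Consider nonzero vectors
\[
y_i=a_i\epsilon_{i+\mu-3}+b_i\epsilon_{i+\mu-2},\qquad i\in\Z/\mu,
\]
and put $x_i:=a_i/b_i\in\mathbb P^1(E)$. Impose the following condition for every $i$:
\begin{equation}\label{dep}
\epsilon_i,\dots,\epsilon_{i+\mu-4},\,y_i,\,y_{i+1}\ \text{are linearly dependent.}
\end{equation}
This says that
\[
\det\begin{pmatrix}a_i&b_i&0\\0&a_{i+1}&b_{i+1}\\1&1&1\end{pmatrix}
=a_ia_{i+1}-a_ib_{i+1}+b_ib_{i+1}=0,
\]
that is, $x_{i+1}=\phi(x_i)$ with $\phi(x):=1-1/x$. The transformation $\phi$ has order $3$, and $3\nmid\mu$. So $x_0=\phi^\mu(x_0)$ forces $\phi(x_0)=x_0$, which means $x_0^2-x_0+1=0$. Hence (\ref{dep}) has a solution if and only if $\sqrt{-3}\in E$.

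\begin{lemma}\label{exA}
The pairs $(A_2,K_8)$, $(A_3,K_5)$ and $(B_2,K_5)$ are obstructed.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{exA}]
{\bf Type $A_2$.} Take flags $p_i\in l_i$ in $\mathbb P^2$, $i\in\Z/8$, subject to $p_{i+1},p_{i+3}\in l_i$. Let $\mathcal C'$ be the open subset where $p_0,p_2,p_4,p_6$ are in general position. Given an $E$-point, choose coordinates with $p_{2i}=[\epsilon_i]$, where $\mu=4$. The odd lines force $p_{2i+1}=[y_i]$ for vectors $y_i$ as above, and the even lines exist exactly when (\ref{dep}) holds.

\smallskip
\noindent{\bf Type $A_3$.} Take flags $p_i\in l_i\subset h_i$ in $\mathbb P^3$, $i\in\Z/5$, subject to
\[
p_{i+2},\,p_{i+3}\in h_i,\qquad l_i\cap l_{i+1}\neq\emptyset .
\]
Let $\mathcal C'$ be the open subset where the five points are in general position. Given an $E$-point, choose coordinates with $p_i=[\epsilon_i]$, where $\mu=5$. Then $h_i=\langle\epsilon_i,\epsilon_{i+2},\epsilon_{i+3}\rangle$ and $l_i=\langle\epsilon_i,y_i\rangle$. Consecutive lines meet exactly when (\ref{dep}) holds.

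\smallskip
\noindent{\bf Type $B_2$.} Regard flags of type $B_2=C_2$ as symplectic flags $p\in l\subset p^\perp$ in $\mathbb P^3$, and impose the conditions used in type $A_3$. A point over $E$ again forces $\sqrt{-3}\in E$. It remains to find a complex point. Define an alternating form by $\psi(\epsilon_i,\epsilon_{i+1})=1$ and $\psi(\epsilon_i,\epsilon_{i+2})=0$. On $\mathbb C^5$ its radical is spanned by $(1,\dots,1)$, so it is symplectic on the quotient. We have $h_i=\epsilon_i^\perp$, so the flags found in type $A_3$ are symplectic.
\end{proof}

\subsection{Type $G_2$}

\begin{lemma}\label{exG}
The pair $(G_2,K_4)$ is obstructed.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{exG}]
Let $\kappa$ be the Killing form of $\mathfrak g$. Let $O\subset\mathfrak g$ be the orbit of the long root vectors, which has dimension $6$. Its projectivization $A$ is a partial flag variety of dimension $5$. The long root spaces generate a subalgebra $\mathfrak{sl}_3$, on which $\kappa$ is a multiple of the trace form. Let $\pi:\mathfrak g\to\mathfrak{sl}_3$ be the orthogonal projection.

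We first recall a known property of $\pi$ (compare \cite{BKo}):
\begin{equation}\label{nil}
\pi(O)\ \text{consists of nilpotent matrices and contains all the regular ones.}
\end{equation}
Indeed, let $\alpha$ and $\beta$ be the short and long simple roots, and put $x:=\exp(\operatorname{ad}e_\alpha)e_\beta\in O$. Then $\pi(x)=e_\beta+c\,e_{\beta+3\alpha}$ with $c\neq0$. This is a regular nilpotent element of $\mathfrak{sl}_3$, so its $\mathrm{SL}_3$-orbit has dimension $6$. Hence $\mathrm{SL}_3\cdot x$ is dense in $O$, and (\ref{nil}) follows.

For $n=3,4$, let $\mathcal C_n\subset A^n$ be defined by $\kappa(x_i,x_j)=0$ for all $i\neq j$. The preimage of $\mathcal C_4$ in $\cB^4$ is a $K_4$-locus. So it suffices to find a suitable open subset of $\mathcal C_4$.

Put $z:=([E_{12}],[E_{23}],[E_{31}])\in\mathcal C_3$, where the $E_{ij}$ are matrix units. The vector $[E_{31},E_{12}]=E_{32}$ is tangent to $A$ at $[E_{12}]$. Moving $x_1$ in this direction changes $\kappa(x_1,x_2)$ to first order, and leaves the other two equations unchanged. By cyclic symmetry, the three equations are independent at $z$. So $\mathcal C_3$ is smooth of dimension $12$ there.

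The stabilizer of $z$ contains $T$. A root of this stabilizer would pair nonnegatively with the roots of $E_{12},E_{23},E_{31}$. These three roots span the plane and have sum zero, so no such root exists. Hence $G\cdot z$ has dimension $14-2=12$, and it is open in $\mathcal C_3$.

Define invariant multilinear forms
\[
f:=\kappa([[x_1,x_2],x_3],x_4),\qquad f':=\kappa([[x_2,x_3],x_1],x_4).
\]
Let $\mathcal C'\subset\mathcal C_4$ be the open subset where $(x_1,x_2,x_3)\in G\cdot z$ and $f'\neq0$. Then $f/f'$ is a regular function on $\mathcal C'$, defined over $\Q$.

To compute it, take $(x_1,x_2,x_3)=(E_{12},E_{23},E_{31})$ and put $H:=\pi(x_4)$. The equations involving $x_4$ say that $H_{21}=H_{32}=H_{13}=0$. Let $h_1,h_2,h_3$ be the diagonal entries of $H$. By (\ref{nil}),
\[
0=\operatorname{tr}H^2=h_1^2+h_2^2+h_3^2 .
\]
Up to a common nonzero factor, $f=h_1-h_3$ and $f'=h_2-h_1$. Since $h_1+h_2+h_3=0$, we get
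\[
f^2+ff'+f'^2=\tfrac32\,(h_1^2+h_2^2+h_3^2)=0 .
\]
So $f/f'$ is a primitive cube root of unity at every point of $\mathcal C'$.

Finally, let $\zeta\in\mathbb C$ be such a root. The matrix
\[
H=\operatorname{diag}(1,\zeta,\zeta^2)+E_{12}+E_{23}-E_{31}
\]
has characteristic polynomial $t^3$ and rank $2$. By (\ref{nil}), it equals $\pi(x_4)$ for some $x_4\in O$. It satisfies the three equations, and $h_2\neq h_1$. So $\mathcal C'$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no}]
A connected Dynkin diagram other than $A_1$ and $A_2$ either equals $G_2$ or contains $A_3$ or $B_2$ as an induced subdiagram. Also, $K_4\subset K_5\subset K_8$. So in each of the cases (A), (B) and (C), the pair $(G,\Gamma)$ is obstructed by Lemmas \ref{minor}, \ref{exA} and \ref{exG}. Proposition \ref{crit} completes the proof.
\end{proof}

\end{document}
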